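\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of the anisotropic monotonicity formula]
{A short proof of the monotonicity formula\\
for singular, degenerate, anisotropic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cozzi, Farina and Valdinoci showed that, for bounded entire solutions of a
class of anisotropic elliptic equations, the rescaled energy of a Wulff shape
does not decrease with the radius.

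We give a short proof of their theorem under the original hypotheses,
including a proof of the Modica-type gradient bound on which it rests.

No regularized problem and no $P$-function is used. Only elementary convexity
and classical interior regularity are quoted.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model and its mathematical setting}

The aim of this note is to simplify the proof of the main theorem
of~\cite{CFV16}. That theorem concerns energies in which the cost of a
gradient depends on its direction, as in models of crystals. Euclidean balls
are then replaced by Wulff shapes. The operator may also be singular or
degenerate, so that solutions need not be twice differentiable.

The proof given here consists of two comparisons:
\begin{itemize}
\item two explicit reparametrizations of the solution are compared at two
different points, which gives a pointwise gradient bound;
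\item the solution is compared with its own dilations, which turns that bound
into the monotonicity of the energy.
\end{itemize}

We adopt the setting of~\cite{CFV16}. Let $n\ge2$ and $\beta\in(0,1)$. The
function $B\in C^{3,\beta}_\loc((0,+\infty))\cap C^1([0,+\infty))$ satisfies
$$
B(0)=B'(0)=0 \qquad\text{and}\qquad B,\,B',\,B''>0 \ \text{ in }(0,+\infty).
$$
The anisotropy $H\in C^{3,\beta}_\loc(\R^n\setminus\{0\})$ is positive and
positively homogeneous of degree~$1$, with $H(0):=0$. It is not assumed to be
even. We write $\Phi:=B\circ H$. Since $B'(0)=0$ and $\nabla H$ is bounded,
$\Phi\in C^1(\R^n)$ and $\nabla\Phi(0)=0$. Given $F\in C^{2,\beta}_\loc(\R)$,
the equation under study is
\begin{equation}\label{eq}
\dive\big(\nabla\Phi(\nabla u)\big)+F'(u)=0\qquad\text{in }\R^n.
\end{equation}
Two sets of structural conditions are considered.
\begin{enumerate}[(A)]
\item For some $p>1$, $\kappa\in[0,1)$ and $\gamma,\Gamma>0$, and for all
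$\xi\ne0$ and $\zeta\in\R^n$,
$$
\Phi_{ij}(\xi)\zeta_i\zeta_j\ge\gamma(\kappa+|\xi|)^{p-2}|\zeta|^2,
\qquad
\sum_{i,j}|\Phi_{ij}(\xi)|\le\Gamma(\kappa+|\xi|)^{p-2}.
$$
\item $\Phi\in C^{3,\beta}_\loc(\R^n)$, and every $K>0$ admits a $\gamma>0$
with $\Phi_{ij}(\xi)\zeta_i\zeta_j\ge\gamma|\zeta|^2$ for all $|\xi|\le K$ and
$\zeta\in\R^n$.
\end{enumerate}
Subscripts $i,j$ denote derivatives of functions or components of vectors,
and are summed when repeated. Throughout, $u$ is a weak solution
of~\eqref{eq} in one of the following two cases:
\begin{enumerate}[(i)]
\item (A) holds and $u\in L^\infty(\R^n)\cap W^{1,p}_\loc(\R^n)$;
\item (B) holds and $u\in W^{1,\infty}(\R^n)$.
\end{enumerate}
We set
$$
u_*:=\inf_{\R^n}u,\qquad u^*:=\sup_{\R^n}u,\qquad I:=[u_*,u^*],\qquad
G:=\max_I F-F.
$$
Thus $G\ge0$ on $I$, and~\eqref{eq} reads
$\dive(\nabla\Phi(\nabla u))=G'(u)$.

\subsection{The monotonicity formula}

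The dual of $H$ and the Wulff shape of radius $R>0$ are
$$
H^*(x):=\sup_{|\xi|=1}\frac{\langle x,\xi\rangle}{H(\xi)},
\qquad W_R:=\{x\in\R^n: H^*(x)<R\}.
$$
The following statement is~\cite[Theorem~1.1]{CFV16}.

\begin{theorem}\label{main}
Let $u$ be as in {\rm(i)} or {\rm(ii)}. In case {\rm(i)}, suppose also that
\begin{equation}\label{sign}
\sgn\big\langle H(\xi)\nabla H(\xi),H^*(x)\nabla H^*(x)\big\rangle
=\sgn\langle\xi,x\rangle\qquad\text{for all }\xi,x\in\R^n.
\end{equation}
Then
$$
\E(R):=\frac1{R^{n-1}}\int_{W_R}B(H(\nabla u))+G(u)\,dx
$$
is a non-decreasing function of $R\in(0,+\infty)$.
\end{theorem}

In~\eqref{sign}, the fields $H\nabla H$ and $H^*\nabla H^*$ are extended by
zero at the origin. This condition weakens one considered by Ferone and
Kawohl~\cite{FK09}. For the Laplacian, Theorem~\ref{main} goes back to
Modica~\cite{M89}, and for isotropic quasilinear equations to Caffarelli,
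Garofalo and Segala~\cite{CGS94}.

The proof in~\cite{CFV16} is a Pohozaev computation that needs second
derivatives. It is therefore carried out on regularized Dirichlet problems,
for which existence, uniform estimates up to the boundary, $H^2$ regularity
and convergence must be established. We replace all of this by the tangent
plane inequality for~$\Phi$ and a single test function.

Pohozaev identities for $C^1$ solutions are known,
see~\cite{DMS03,MS22}. The idea of obtaining them from convexity is due to
earlier authors as well: for $p$-Laplace type operators, Yan and Zhou and then
Wei and Zhou freeze the right-hand side, view the solution as a minimizer and
vary the domain (see~\cite{WZ25} and the account given there). In our version
the cut-off stays outside the variation, so the only change of variables is a
dilation.

\subsection{A pointwise gradient bound}

The other ingredient in~\cite{CFV16} is the following estimate, which is
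quoted there from~\cite[Theorem~1.1]{CFV14}. It does not
require~\eqref{sign}. Put
$$
b(t):=tB'(t)-B(t).
$$

\begin{theorem}\label{grad}
Let $u$ be as in {\rm(i)} or {\rm(ii)}. Then $b(H(\nabla u))\le G(u)$
in $\R^n$.
\end{theorem}

This bound carries much of the difficulty of Theorem~\ref{main}, so we prove
it too. In~\cite{CFV14}, following~\cite{M85,CGS94}, one differentiates the
equation, derives a differential inequality for the $P$-function
$b(H(\nabla u))-G(u)$, and applies the strong maximum principle. From these
works we keep only the use of translations to attain a supremum.

The closest precedent of our argument is the two-point method of Andrews and
Xiong~\cite{AX19}, who treat Riemannian, Finsler and anisotropic problems.
The idea of deducing such bounds from an inequality like~\eqref{lip} below is
taken from their paper. Their basic argument, designed for viscosity solutions
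on manifolds, uses one reparametrization of~$u$. They perturb it by solving an
auxiliary ordinary differential equation, so that a certain quotient becomes
strictly monotone, and then apply the maximum principle for semicontinuous
functions.

Here we use a different reparametrization at each of the two points, as one
does with a strict subsolution in a comparison principle. Both are explicit,
there is no auxiliary equation to solve, and the contradiction follows from
three signs given by the second derivative test.

\subsection{Organization of the paper}

Section~\ref{secaux} records the standard facts that we need on convexity and
regularity. Theorem~\ref{grad} is proved in Section~\ref{secgrad}, and
Theorem~\ref{main} in Section~\ref{secmon}. No result of~\cite{CFV14}
or~\cite{CFV16} is assumed.

\section{Some preliminary facts}\label{secaux}

We shall use Euler's identities
\begin{equation}\label{euler}
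H_i(\xi)\xi_i=H(\xi),\qquad H_{ij}(\xi)\xi_j=0\qquad\text{for }\xi\ne0,
\end{equation}
together with the following properties of the anisotropy. The last one was
observed in~\cite{CFV14,CFV16}.

\begin{lemma}\label{dual}
The functions $\Phi$ and $H$ are convex, and $H^*\in C^1(\R^n\setminus\{0\})$.
Moreover:
\begin{enumerate}[(a)]
\item if $z\ne0$ and $\xi=\nabla H^*(z)$, then $H(\xi)=1$ and
$z=H^*(z)\nabla H(\xi)$;
\item if $\langle\xi,z\rangle\le H^*(z)$ for all $z\in\R^n$, then
$H(\xi)\le1$;
\item under {\rm(B)}, condition~\eqref{sign} holds automatically.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Phi$ is $C^1$ and has positive definite Hessian away from the
origin, so it is strictly convex. Hence $\{H\le1\}=\{\Phi\le B(1)\}$ is a
strictly convex body, with gauge $H$ and support function $H^*$. This gives
the convexity of $H$, and also~(b), since a convex body is the intersection of
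its supporting half-spaces. The support function of a strictly convex body is
$C^1$ away from the origin, and its gradient at $z$ is the boundary point
$\xi$ that maximizes $\langle z,\cdot\rangle$ (see~\cite[Section~1.7]{S14}).
By the Lagrange multiplier rule, $z=\mu\nabla H(\xi)$, and the scalar product
with $\xi$ gives $\mu=H^*(z)$. This is~(a).

Under~(B), if $H(\xi)=1$ then
$\Phi_{ij}(0)\xi_i\xi_j=\lim_{t\to0^+}2B(t)/t^2$, which does not depend
on~$\xi$. So $H(\xi)^2=\langle M\xi,\xi\rangle$ for a positive multiple $M$ of
$D^2\Phi(0)$, and consequently $H^*(x)^2=\langle M^{-1}x,x\rangle$. The scalar
product on the left of~\eqref{sign} is then
$\langle M\xi,M^{-1}x\rangle=\langle\xi,x\rangle$.
\end{proof}

Next we recall two classical interior estimates. In both, the equation holds
weakly in a ball, the solution and $g$ are bounded, and the estimate is on the
concentric ball of half the radius. The constants depend only on $n$, the
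radius, the structural constants and the sup norms of the solution and of~$g$.
\begin{enumerate}[(R1)]
\item Under~(A), $W^{1,p}$ solutions of $\dive(\nabla\Phi(\nabla v))=g$
satisfy a $C^{1,\alpha}$ estimate for some $\alpha\in(0,1)$,
see~\cite[Theorem~1]{T84}.
\item If the matrix $A(x)$ is bounded and uniformly elliptic, $W^{1,2}$
solutions of $\dive(A\nabla q)=g$ satisfy a $C^{0,\alpha}$ estimate for some
$\alpha\in(0,1)$. If $A\in C^{0,\alpha}$ and $q\in C^{1,\alpha}$ for a given
$\alpha\in(0,1)$, then $q$ satisfies a $C^{1,\alpha}$ estimate, which depends
also on $\alpha$ and $\|A\|_{C^{0,\alpha}}$.
See~\cite[Theorems~8.24 and~8.32]{GT01}.
\end{enumerate}

\begin{proposition}\label{reg}
The norm $\|u\|_{C^{1,\alpha}(\R^n)}$ is finite for some $\alpha\in(0,1)$.
Every sequence of translates of $u$ has a subsequence converging in
$C^1_\loc(\R^n)$. Any such limit $U$ takes values in $I$, solves~\eqref{eq}
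weakly, and is of class $C^2$ in $\{\nabla U\ne0\}$.
\end{proposition}

\begin{proof}
Let $U$ be a Lipschitz weak solution with values in $I$, and let $h\ne0$ be a
vector. The quotient $q:=(U(\cdot+h)-U)/|h|$ solves $\dive(A\nabla q)=g$, with
$$
A:=\int_0^1D^2\Phi\big((1-t)\nabla U+t\nabla U(\cdot+h)\big)\,dt,\qquad
g:=\frac{G'(U(\cdot+h))-G'(U)}{|h|},
$$
wherever $\Phi$ is $C^2$ along the segments involved. Both $q$ and $g$ are
bounded independently of~$h$.

The first claim follows by working on all balls of unit radius. In case~(i) we
apply~(R1), and in case~(ii) we apply the first part of~(R2) to the quotients
of $u$ and let $h\to0$. The Arzel\`a--Ascoli theorem then yields limits
$U\in C^{1,\alpha}(\R^n)$, which are weak solutions with values in~$I$. Near a
point where $\nabla U\ne0$, and for small $h$, the matrix $A$ is uniformly
elliptic and bounded in $C^{0,\alpha}$. The second part of~(R2) bounds $q$ in
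$C^{1,\alpha}$ independently of $h$, so $U$ is $C^2$ near that point.
\end{proof}

\section{The pointwise gradient bound}\label{secgrad}

Here we prove Theorem~\ref{grad}. The plan is to reparametrize $u$ so that the
desired estimate becomes a Lipschitz bound with constant~$1$, and to check that
bound by the second derivative test.

We have $b(0)=0$ and $b'(t)=tB''(t)>0$ for $t>0$. We may also assume that
$b(t)\to+\infty$ as $t\to+\infty$. Indeed, fix $T>\sup H(\nabla u)$ and replace
$B$ on $[T,+\infty)$ by its second order Taylor polynomial at~$T$ (a similar
truncation appears in~\cite{CFV16}). The new $B$ is $C^2$ in $(0,+\infty)$,
with $B',B''>0$, and nothing changes for $u$ or for the limits of its
translates.

Fix $\varepsilon>0$. For $\delta\ge0$ and $s$ in a neighbourhood of $I$, define
$$
w_\delta(s):=b^{-1}\big(G(s)+\varepsilon+\delta(u^*-s)\big),\qquad
\psi_\delta(s):=\int_{u_*}^s\frac{d\sigma}{w_\delta(\sigma)}.
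$$
Then $w_\delta$ is positive and $C^1$, $\psi_\delta$ is $C^2$, and on $I$
\begin{equation}\label{profile}
\psi_\delta\le\psi_0,\qquad w_\delta\,B''(w_\delta)\,w_\delta'=G'-\delta .
\end{equation}
The next lemma is the only place in this section where the equation is
computed with. For a vector $N$ we write $v_{NN}:=v_{ij}N_iN_j$.

\begin{lemma}\label{point}
Let $U$ be as in Proposition~\ref{reg}, $\delta\ge0$ and $v:=\psi_\delta(U)$.
Suppose that $\xi:=\nabla v(x)$ satisfies $H(\xi)=1$, and put
$N:=\nabla H(\xi)$ and $w:=w_\delta(U(x))$. Then $v$ is $C^2$ near $x$ and
\begin{equation}\label{key}
B'(w)\,H_{ij}(\xi)\,v_{ij}(x)+wB''(w)\,v_{NN}(x)=\delta.
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla U=w_\delta(U)\nabla v$, we have $\nabla U(x)=w\xi\ne0$, so $U$
and $v$ are $C^2$ near~$x$. With $w':=w_\delta'(U(x))$, at the point $x$ we
find
$$
U_{ij}=w\,(v_{ij}+w'\xi_i\xi_j),\qquad
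\Phi_{ij}(\nabla U)=B''(w)N_iN_j+\frac{B'(w)}{w}H_{ij}(\xi).
$$
By~\eqref{euler}, the equation $\Phi_{ij}(\nabla U)U_{ij}=G'(U)$ becomes
$$
wB''(w)\,(v_{NN}+w')+B'(w)H_{ij}(\xi)v_{ij}=G'(U),
$$
and~\eqref{key} follows from~\eqref{profile}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{grad}]
Let $\delta>0$. We claim that
\begin{equation}\label{claim}
m:=\sup_{x,y\in\R^n}
\Big\{\psi_\delta(u(x))-\psi_0(u(y))-H^*(x-y)\Big\}\le0.
\end{equation}
Suppose that $m>0$, and take a maximizing sequence $(x_k,y_k)$. As
$\psi_\delta$ and $\psi_0$ are bounded on $I$, the number $m$ is finite and
the differences $x_k-y_k$ are bounded. Along a subsequence, $x_k-y_k\to z$ and
$u(\cdot+y_k)\to U$ as in Proposition~\ref{reg}. Put $v:=\psi_\delta(U)$ and
$\tilde v:=\psi_0(U)$. Then
$$
Z(x,y):=v(x)-\tilde v(y)-H^*(x-y)
$$
attains its maximum $m$ at $(z,0)$. Since $v\le\tilde v$ and $m>0$, we have
$z\ne0$. Therefore
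$$
\nabla v(z)=\nabla\tilde v(0)=\nabla H^*(z)=:\xi .
$$
By Lemma~\ref{dual}(a), $H(\xi)=1$ and $z$ is a positive multiple of
$N:=\nabla H(\xi)$. In particular, Lemma~\ref{point} applies to $v$ at $z$,
and to $\tilde v$ at $0$ with $\delta$ replaced by~$0$.

For small $|t|$ and any $\zeta\in\R^n$, the term $H^*(x-y)$ is affine in $t$
along each of the lines $(z+tN,0)$, $(z,tN)$ and $(z+t\zeta,t\zeta)$. The
second derivative test for $Z$ along these lines gives, respectively,
$$
v_{NN}(z)\le0,\qquad \tilde v_{NN}(0)\ge0,\qquad D^2v(z)\le D^2\tilde v(0).
$$
Inserting the first two inequalities in~\eqref{key}, we obtain
$$
H_{ij}(\xi)\,v_{ij}(z)>0\ge H_{ij}(\xi)\,\tilde v_{ij}(0).
$$
This contradicts the third, because $D^2H(\xi)\ge0$. So~\eqref{claim} holds.

Letting $\delta\to0^+$, we see that $V:=\psi_0(u)$ satisfies
\begin{equation}\label{lip}
V(x)-V(y)\le H^*(x-y)\qquad\text{for all }x,y\in\R^n.
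\end{equation}
Hence $\langle\nabla V,\zeta\rangle\le H^*(\zeta)$ for every $\zeta$, and
$H(\nabla V)\le1$ by Lemma~\ref{dual}(b). This means that
$H(\nabla u)\le w_0(u)$, that is, $b(H(\nabla u))\le G(u)+\varepsilon$. As
$\varepsilon>0$ is arbitrary, the theorem follows.
\end{proof}

\section{The monotonicity formula}\label{secmon}

We now prove Theorem~\ref{main}, using only first derivatives of~$u$. Consider
the energy density and the flux
$$
e:=\Phi(\nabla u)+G(u),\qquad a:=\nabla\Phi(\nabla u),
$$
which are continuous. By~\eqref{euler},
$\langle a,\nabla u\rangle=B'(H(\nabla u))H(\nabla u)$, so Theorem~\ref{grad}
says precisely that
\begin{equation}\label{modica}
e\ge\langle a,\nabla u\rangle .
\end{equation}
The following lemma estimates how the energy changes under a dilation.

\begin{lemma}\label{dil}
For every non-negative $\eta\in C^1_c(\R^n)$,
$$
\liminf_{\lambda\to1^+}\int_{\R^n}\eta(x)\,
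\frac{\lambda e(\lambda x)-e(x)}{\lambda-1}\,dx
\ge-\int_{\R^n}\langle\nabla u,x\rangle\,\langle a,\nabla\eta\rangle\,dx .
$$
\end{lemma}

\begin{proof}
Let $\lambda\in(1,2)$ and $u_\lambda(x):=u(\lambda x)$, so that
$\nabla u_\lambda(x)=\lambda\nabla u(\lambda x)$. On the support of $\eta$ we
have $u_\lambda-u=O(\lambda-1)$. There, the convexity of $\Phi$ and Taylor's
formula for $G$ give
\begin{align*}
\lambda\Phi(\nabla u(\lambda x))-\lambda\Phi(\nabla u(x))
&\ge\langle a,\nabla u_\lambda-\lambda\nabla u\rangle,\\
\lambda G(u(\lambda x))-\lambda G(u(x))
&\ge G'(u)(u_\lambda-u)-C(\lambda-1)^2,
\end{align*}
with the right-hand sides evaluated at $x$ and $C$ independent of $x$
and~$\lambda$. Adding these to $\lambda-1$ times~\eqref{modica}, we get
$$
\lambda e(\lambda x)-e(x)\ge
\langle a,\nabla(u_\lambda-u)\rangle+G'(u)(u_\lambda-u)-C(\lambda-1)^2 .
$$
Multiply by $\eta$, integrate, and use~\eqref{eq} with the test function
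$\eta\,(u_\lambda-u)\in C^1_c(\R^n)$. The result is
$$
\int_{\R^n}\eta(x)\big(\lambda e(\lambda x)-e(x)\big)\,dx
\ge-\int_{\R^n}(u_\lambda-u)\langle a,\nabla\eta\rangle\,dx
-C(\lambda-1)^2\int_{\R^n}\eta\,dx .
$$
It remains to divide by $\lambda-1$ and to note that
$(u_\lambda-u)/(\lambda-1)\to\langle\nabla u,x\rangle$ locally uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\chi\in C^1([0,+\infty))$ be non-increasing, equal to $1$ near $0$ and to
$0$ on $[1,+\infty)$. Set
$$
\eta_R(x):=\chi\Big(\frac{H^*(x)}R\Big),\qquad
\E_\chi(R):=\frac1{R^{n-1}}\int_{\R^n}\eta_R\,e\,dx .
$$
Then $\eta_R\in C^1_c(\R^n)$ and $\E_\chi\in C^1((0,+\infty))$. A change of
variables shows that
$$
R^{n-1}\E_\chi(\lambda R)=\int_{\R^n}\eta_R(x)\,\lambda e(\lambda x)\,dx .
$$
Thus Lemma~\ref{dil}, with $\eta=\eta_R$, yields
$$
R^n\E_\chi'(R)\ge\frac1R\int_{\R^n}\Big|\chi'\Big(\frac{H^*(x)}R\Big)\Big|\,
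\langle\nabla u,x\rangle\,\langle a,\nabla H^*(x)\rangle\,dx .
$$
The integrand vanishes where $\nabla u=0$. Elsewhere $a$ is a positive multiple
of $\nabla H(\nabla u)$, so the two scalar products have the same sign
by~\eqref{sign}, which holds in case~(ii) by Lemma~\ref{dual}(c). Hence
$\E_\chi$ is non-decreasing.

Finally, let $\chi$ tend pointwise to the characteristic function of $[0,1)$.
By dominated convergence, $\E_\chi(R)\to\E(R)$ for every $R>0$, and so $\E$ is
non-decreasing as well.
\end{proof}

\end{document}
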